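\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}
\newtheorem*{definition}{Definition}
\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\title{Best Egyptian underapproximations of lacunary series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<x\le 1$, let $R_n(x)$ be the largest sum of $n$ unit fractions that is smaller than $x$. The number $x$ is called eventually greedy if $R_{n+1}(x)-R_n(x)$ is a unit fraction for all large $n$. Kova\v c proved that almost no number has this property, but it remained open to exhibit a number without it. We show that seven times Liouville's constant is such a number. More generally, we determine all integers $b\ge2$ and $c\ge1$ for which the fractional part of $c\sum_{k=1}^{\infty}b^{-k!}$ is eventually greedy. We also give examples that are not Liouville numbers.
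\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Subtract from $1$ the largest unit fraction that leaves a positive remainder, and repeat this operation indefinitely. The result is the series
\begin{equation*}
1=\frac12+\frac13+\frac17+\frac1{43}+\cdots .
\end{equation*}
By a theorem of Curtiss \cite{Cur} and Takenouchi \cite{Tak}, no sum of $n$ unit fractions lies strictly between its $n$-th partial sum and $1$.

For an arbitrary number $0<x\le1$, let $R_n(x)$ be the largest sum of $n$ unit fractions that is strictly smaller than $x$. This maximum exists \cite[Theorem 3]{Nat}, and we have $0=R_0(x)<R_1(x)<\cdots$. We call $x$ \emph{eventually greedy} if
\begin{equation}\label{1}
R_{n+1}(x)=R_n(x)+R_1\bigl(x-R_n(x)\bigr)
\end{equation}
for all sufficiently large $n$. By the maximality of $R_{n+1}(x)$, the equality \eqref{1} holds if and only if $R_{n+1}(x)-R_n(x)$ is a unit fraction. We allow repeated denominators. Requiring them to be distinct leads to the same notions, as explained at the end of Section~\ref{s2}.

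Erd\H os and Graham \cite[p.~31]{EG} asserted that rational numbers are eventually greedy, and suggested that this might also be true of algebraic numbers and of almost all real numbers; see also \cite{Gra}. They remarked that irrational exceptions can be constructed, but gave no construction. Nathanson \cite{Nat} returned to these statements and posed them as open problems. Kova\v c \cite{Kov} then proved that the eventually greedy numbers form a null set. Recently Kova\v c and Tang \cite{KT} confirmed the assertion about rational numbers. They also showed that \eqref{1} holds for every $n$ when $x=L_2$, where
\begin{equation*}
L_b:=\sum_{k=1}^{\infty}\frac1{b^{k!}},\quad b=2,3,\ldots .
\end{equation*}
The argument of \cite{Kov} is metric and does not name a number that fails to be eventually greedy. To find an explicit one is recorded as an open problem in \cite[Problem 206]{Blo}.

We solve this problem by showing that
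\begin{equation*}
7L_{10}=0.770007000000000000000007000\ldots
\end{equation*}
is not eventually greedy, although $dL_{10}$ is eventually greedy for every other nonzero digit $d$. In fact we decide the question for all positive integer multiples of all the numbers $L_b$. The special role of the digit $7$ can be seen on a single term of the series.

\begin{example}
The number $u=7\cdot10^{-6}$ is the sum of the two unit fractions $1/200000$ and $1/500000$. On the other hand, $R_1(u)=1/142858$, and
\begin{equation*}
u-R_1(u)=\frac{6}{142858\cdot10^6}
\end{equation*}
is not a unit fraction. Thus the shortest way to reach $u$ does not begin with the greedy choice.
\end{example}

To state the general result, fix integers $b\ge2$ and $c\ge1$. For a positive integer $n$ we denote by $n^*$ the largest divisor of $n$ that is coprime to $b$. Let $E$ be the set of positive integers $e$ satisfying
\begin{equation*}
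e\equiv0\pmod{c/c^*}\quad\text{and}\quad e\equiv-1\pmod{c^*}.
\end{equation*}
If $e\in E$, then $e^*$ is coprime to $c$, so there is a unique integer $0\le r(e)<e$ with
\begin{equation*}
r(e)\equiv0\pmod{e/e^*}\quad\text{and}\quad c\,r(e)\equiv-1\pmod{e^*}.
\end{equation*}
Note that $r(e)=0$ if and only if $e^*=1$. Put
\begin{equation*}
e_0:=\min E,\quad r_0:=r(e_0)\quad\text{and}\quad \kappa:=\frac{e_0+1}{c^*}.
\end{equation*}
We write $P_b$ for the set of positive integers $c$ that have one of the following properties:
\begin{itemize}
\item[(a)] $c^*=1$;
\item[(b)] $c^*>1$ and $e_0^*=1$;
\item[(c)] $c^*>1$, $e_0^*>1$, $r_0^*$ divides $\kappa^2$, and $e\,r(e)>e_0r_0$ for all $e\in E\setminus\set{e_0}$.
\end{itemize}

\begin{theorem}\label{t1}
Let $x\in(0,1)$ differ from $cL_b$ by a rational number.
\begin{itemize}
\item[\rm (i)] If $c\in P_b$, then $x$ is eventually greedy.
\item[\rm (ii)] If $c\notin P_b$, then $x$ is not eventually greedy. More precisely, \eqref{1} fails for all $n$ in an infinite arithmetic progression of difference $2$ or $3$.
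\end{itemize}
\end{theorem}

The set $P_b$ is infinite but has density zero, so the second alternative is the typical one.

Section~\ref{s2} shows that the best underapproximations of a sufficiently lacunary series are obtained by treating its terms one at a time. In Section~\ref{s3} we examine the terms $c/b^{k!}$, deduce Theorem~\ref{t1} and estimate the size of $P_b$. Section~\ref{s4} contains examples that are not Liouville numbers.

\section{Lacunary series}\label{s2}

For a rational number $0\le u<1$, let $\ell(u)$ be the least number of unit fractions with sum $u$. In particular, $\ell(0)=0$.

\begin{definition}
The \emph{steps} of a rational number $u\in(0,1)$ are the $\ell(u)$ differences between consecutive members of the chain
\begin{equation*}
R_0(u)<R_1(u)<\cdots<R_{\ell(u)-1}(u)<u.
\end{equation*}
We call $u$ \emph{regular} if all its steps are unit fractions.
\end{definition}

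In this section we consider a series
\begin{equation*}
x=\sum_{k=1}^{\infty}u_k<1,\quad u_k=\frac{c_k}{N_k},
\end{equation*}
where $(c_k)$ is a bounded sequence of positive integers and each integer $N_k\ge2$ divides $N_{k+1}$. We assume that there is an integer $m\ge1$ such that
\begin{equation}\label{2}
\ell(u_{k+1})\le m\quad\text{and}\quad N_{k+1}\ge N_k^{10^m}
\end{equation}
for all sufficiently large $k$. We set $s_k:=u_1+\cdots+u_k$ and $\ell_k:=\ell(s_k)$, with $s_0=\ell_0=0$.

The main point is that a short sum of unit fractions cannot pass $s_k$ without stopping there. The proof combines Liouville's inequality with the classical method of bounding the denominators of an Egyptian fraction one after another.

\begin{proposition}\label{p1}
The following holds for all sufficiently large $k$. If $a_1\le\cdots\le a_n$ are positive integers such that
\begin{equation*}
n\le\ell_k+m\quad\text{and}\quad s_k\le\frac1{a_1}+\cdots+\frac1{a_n}<x,
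\end{equation*}
then one of the partial sums $\sigma_i:=1/a_1+\cdots+1/a_i$ is equal to $s_k$.
\end{proposition}

\begin{proof}
After merging finitely many initial terms of the series into one, we may assume that \eqref{2} holds for all $k\ge1$. Put $C:=\max c_k$, $N_0:=1$ and $\sigma_0:=0$. Each $N_hs_h$ is an integer. Hence if $s_{h-1}<\sigma\le s_h$ and $Q\sigma$ is an integer for some positive integer $Q$, then
\begin{equation*}
\frac1{QN_{h-1}}\le\sigma-s_{h-1}\le\frac C{N_h}.
\end{equation*}
Since $N_{h-1}\le N_h^{1/10}$, this gives
\begin{equation}\label{3}
N_h\le(CQ)^{10/9}.
\end{equation}

Suppose that no partial sum is equal to $s_k$. Let $j<k$ be the largest index such that $s_j=\sigma_i$ for some $i$; the case $j=i=0$ is allowed. Put $d:=k-j$ and $T:=n-i$. As $i\ge\ell_j$, we have $T\le\ell_k-\ell_j+m$. By \eqref{2} the right side is at most $m(d+1)$ if $j\ge1$, and at most $\ell_1+mk$ if $j=0$. Assuming $k\ge\ell_1$, we obtain in both cases
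\begin{equation}\label{4}
T\le2md.
\end{equation}

Let $t$ be the least integer with $\sigma_{i+t}>s_k$, so that $1\le t\le T$, and define
\begin{equation*}
Q_p:=N_{j+1}a_{i+1}\cdots a_{i+p},\quad Z_p:=CTQ_p,\quad 1\le p\le t.
\end{equation*}
Then $Q_p\sigma_{i+p}$ is an integer. Since $\sigma_n\ge s_k$ and the denominators are nondecreasing,
\begin{equation}\label{5}
0<s_k-\sigma_{i+p}\le\frac T{a_{i+p+1}},\quad 0\le p<t.
\end{equation}
For $p=0$ the middle term is at least $1/N_{j+1}$. Therefore $a_{i+1}\le TN_{j+1}$, and
\begin{equation*}
Z_1\le(CTN_{j+1})^2.
\end{equation*}
If $1\le p<t$, then our choice of $j$ shows that $s_{h-1}<\sigma_{i+p}<s_h$ for some $h\le k$. Consequently $s_k-\sigma_{i+p}\ge s_h-\sigma_{i+p}\ge1/(Q_pN_h)$, and \eqref{5} and \eqref{3} yield
\begin{equation*}
Z_{p+1}=CTQ_pa_{i+p+1}\le CT^2Q_p^2(CQ_p)^{10/9}\le Z_p^{\rho},\quad\text{where}\quad\rho:=\frac{28}9.
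\end{equation*}
Finally, $s_k<\sigma_{i+t}<x$, so \eqref{3} applies to $\sigma_{i+t}$ with some $h\ge k+1$. Combining these estimates and using $20/9<\rho$, we get
\begin{equation*}
N_{k+1}\le Z_t^{10/9}\le(CTN_{j+1})^{\rho^t}.
\end{equation*}

On the other hand, $\log N_{k+1}\ge10^{md}\log N_{j+1}$ by \eqref{2}. In view of $t\le T$ and \eqref{4}, it follows that
\begin{equation}\label{6}
\left(\frac{10}{\rho^2}\right)^{md}\le1+\frac{\log(2Cmd)}{\log N_{j+1}}.
\end{equation}
Since $10/\rho^2=810/784>1$ and $N_{j+1}\ge2$, this inequality bounds $d$ by a constant that depends only on the series. As $d\ge1$, the same inequality then bounds $N_{j+1}$, and hence $j$. Thus $k=j+d$ is bounded.
\end{proof}

\begin{proposition}\label{p2}\mbox{}
\begin{itemize}
\item[\rm (i)] For all sufficiently large $k$ we have $\ell_{k+1}=\ell_k+\ell(u_{k+1})$ and
\begin{equation*}
R_{\ell_k+t}(x)=s_k+R_t(u_{k+1}),\quad 0\le t<\ell(u_{k+1}).
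\end{equation*}
\item[\rm (ii)] The number $x$ is eventually greedy if and only if all but finitely many of the terms $u_k$ are regular.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $k$ be large. Clearly $\ell_{k+1}\le\ell_k+\ell(u_{k+1})\le\ell_k+m$. By Proposition~\ref{p1}, a shortest representation of $s_{k+1}$ therefore splits into a representation of $s_k$ and a representation of $u_{k+1}$. This proves that $\ell_{k+1}=\ell_k+\ell(u_{k+1})$.

Now let $n=\ell_k+t$ with $0\le t<\ell(u_{k+1})$. The number $s_k+R_t(u_{k+1})$ is a sum of $n$ unit fractions and is smaller than $x$, so it does not exceed $R_n(x)$. For the reverse inequality, observe first that $R_n(x)<s_{k+1}$. Otherwise Proposition~\ref{p1}, applied with $k+1$ in place of $k$, would give $n\ge\ell_{k+1}$. Next we apply Proposition~\ref{p1} with $k$ to a representation of $R_n(x)$. Its first $i\ge\ell_k$ terms add up to $s_k$. The remaining $n-i\le t$ terms have a sum smaller than $u_{k+1}$, and this sum is therefore at most $R_t(u_{k+1})$.

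(ii) For large $k$, part (i) and the equality $R_{\ell_{k+1}}(x)=s_{k+1}$ show that the differences
\begin{equation*}
R_{n+1}(x)-R_n(x),\quad \ell_k\le n<\ell_{k+1},
\end{equation*}
are the successive steps of $u_{k+1}$.
\end{proof}

\begin{remarks}
The following observations show that our definitions agree with those based on distinct denominators. Let $0<x\le1$ and $n\ge1$.
\begin{itemize}
\item[\rm (i)] Among the representations of $R_n(x)$ with denominators $a_1\le\cdots\le a_n$, the lexicographically smallest one has no repetition. Indeed, two equal even denominators could be merged into one, contradicting $R_{n-1}(x)<R_n(x)$. Two copies of an odd denominator $a\ge3$ could be replaced by $(a+1)/2$ and $a(a+1)/2$, contradicting minimality. This exchange goes back to \cite{Tak}.
\item[\rm (ii)] Since $a_n$ cannot be replaced by $a_n-1$, we have $x-R_n(x)\le1/(a_n(a_n-1))$. The denominator added in \eqref{1} is therefore larger than $a_n$. Hence $x$ is eventually greedy if and only if there is a strictly increasing sequence $(a_i)$ of positive integers with $R_n(x)=1/a_1+\cdots+1/a_n$ for all large $n$.
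\end{itemize}
\end{remarks}

\section{Proof of Theorem~\ref{t1}}\label{s3}

We fix $b$ and $c$, keep the notation of Section~\ref{s1}, and write
\begin{equation*}
N:=b^{k!},\quad u:=\frac cN\quad\text{and}\quad g:=\frac c{c^*}.
\end{equation*}
For each fixed positive integer $n$, Euler's theorem shows that
\begin{equation}\label{7}
N\equiv0\pmod{n/n^*}\quad\text{and}\quad N\equiv1\pmod{n^*}
\end{equation}
when $k$ is large. In particular, $E$ then consists of the positive integers congruent to $-N$ modulo $c$. The unit fractions smaller than $u$ are thus the numbers $1/a(e)$ with $e\in E$, where
\begin{equation}\label{8}
a(e):=\frac{N+e}c,\quad M(e):=Na(e)\quad\text{and}\quad u-\frac1{a(e)}=\frac e{M(e)}.
\end{equation}
The largest of them is $R_1(u)=1/a(e_0)$.

\begin{proposition}\label{p3}
For all sufficiently large $k$ the following statements hold.
\begin{itemize}
\item[\rm (i)] We have $\ell(u)\le3$, and $\ell(u)$ does not depend on $k$.
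\item[\rm (ii)] If $c\in P_b$, then $u$ is regular.
\item[\rm (iii)] If $c\notin P_b$, then $u$ has a step that is not a unit fraction, in a position that does not depend on $k$.
\end{itemize}
\end{proposition}

\begin{proof}
If $c^*=1$, then $u$ is a unit fraction for large $k$, and there is nothing to prove. From now on we assume that $c^*>1$, so that $\ell(u)\ge2$.

(i) Let $p$ be a prime factor of $b$. We claim that there is an odd prime $q$ such that $gq\equiv-1\pmod{c^*}$ and $p$ is a quadratic nonresidue modulo $q$. If $p=2$, then $c^*$ is odd, and it suffices to add the condition $q\equiv3\pmod8$. If $p$ is odd, we first fix a reduced residue class modulo $4c^*$ that is compatible with the required congruence. Since $p$ does not divide $4c^*$, quadratic reciprocity allows us to prescribe the Legendre symbol $(p/q)$ by choosing a nonzero residue class of $q$ modulo $p$. In both cases Dirichlet's theorem provides $q$.

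By Euler's criterion, $p^h+1=qf$ with $h=(q-1)/2$ and an integer $f$. The number $e:=gq$ belongs to $E$. Splitting the remainder in \eqref{8} in the way familiar from the Erd\H os--Straus equation, we obtain
\begin{equation*}
u=\frac1{a(e)}+\frac{gp^h}{fM(e)}+\frac g{fM(e)}.
\end{equation*}
All three terms are unit fractions once $gp^h$ divides $N$. Hence $\ell(u)\le3$.

A prime that divides both $e$ and $a(e)$ divides $N=ca(e)-e$. Therefore $e/M(e)$ can be a unit fraction only if $e^*=1$. Conversely, a fixed number $e$ with $e^*=1$ divides $N$ for large $k$. It follows from \eqref{8} that $\ell(u)=2$ if $e^*=1$ for some $e\in E$, and that $\ell(u)=3$ otherwise.

(ii) and (iii) First let $\ell(u)=2$. The steps of $u$ are $1/a(e_0)$ and $e_0/M(e_0)$, and the second one is a unit fraction if and only if (b) holds. Property (c) is impossible here because $r(e)=0$ for some $e\in E$. This proves both statements in this case.

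Now let $\ell(u)=3$, so that $e^*>1$ and $r(e)>0$ for all $e\in E$. If $e\in E$ is fixed and $k$ is large, then \eqref{7} gives
\begin{equation*}
M(e)\equiv0\pmod{e/e^*}\quad\text{and}\quad cM(e)=N(N+e)\equiv1\pmod{e^*}.
\end{equation*}
Thus $e$ divides $M(e)+r(e)$. The largest unit fraction below $e/M(e)$ has denominator $(M(e)+r(e))/e$, and it leaves the remainder
\begin{equation}\label{9}
\Delta(e):=\frac{e\,r(e)}{M(e)\bigl(M(e)+r(e)\bigr)}.
\end{equation}
In particular $u-R_2(u)\le\Delta(e_0)$, with equality if and only if the second step of $u$ is a unit fraction. We write $M_0:=M(e_0)$ and distinguish two cases.

Suppose that $e\,r(e)\le e_0r_0$ for some $e\in E\setminus\set{e_0}$. Then $c\notin P_b$. For large $k$ we have $M(e)\ge M_0+N>M_0+r_0$, whence $\Delta(e)<\Delta(e_0)$ by \eqref{9}. So the second step of $u$ is not a unit fraction.

Suppose next that $e\,r(e)>e_0r_0$ for all $e\in E\setminus\set{e_0}$. Write
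\begin{equation*}
R_2(u)=\frac1{a(e)}+\frac1{a'},\quad a(e)\le a',
\end{equation*}
where $e$ may depend on $k$. Since $2/a(e)\ge R_2(u)>1/a(e_0)$, we have $M(e)+1\le2M_0$. The integer $r:=ea'-M(e)$ is positive, so
\begin{equation*}
\frac e{4M_0^2}\le\frac{er}{M(e)\bigl(M(e)+r\bigr)}=u-R_2(u)\le\Delta(e_0)\le\frac{e_0r_0}{M_0^2}.
\end{equation*}
Hence $e\le4e_0r_0$. Only finitely many values of $e$ remain, and for large $k$ we therefore have $u-R_2(u)=\Delta(e)$. For each of these values other than $e_0$,
\begin{equation*}
\frac{\Delta(e)}{\Delta(e_0)}\to\frac{e\,r(e)}{e_0r_0}>1\quad\text{as}\quad k\to\infty.
\end{equation*}
Thus $e=e_0$ for large $k$. The first two steps of $u$ are then unit fractions, and the third one is $\Delta(e_0)$.

It remains to show that $\Delta(e_0)$ is a unit fraction if and only if $r_0^*$ divides $\kappa^2$. Put $a:=a(e_0)$. We have
\begin{equation*}
\Delta(e_0)=\frac{r_0}{Naa'}\quad\text{with}\quad e_0a'=Na+r_0.
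\end{equation*}
For large $k$ the number $r_0/r_0^*$ divides $N$, while $r_0^*$ is coprime to $N$. So $\Delta(e_0)$ is a unit fraction if and only if $r_0^*$ divides $aa'$. The definition of $r_0$ shows that $r_0^*$ is coprime to $e_0$, and $e_0aa'\equiv Na^2\pmod{r_0^*}$. The condition is therefore that $r_0^*$ divides $a^2$. Finally, applying \eqref{7} with $n=c^*r_0^*$ we find that
\begin{equation*}
ga=\frac{N-1}{c^*}+\kappa\equiv\kappa\pmod{r_0^*}.
\end{equation*}
Since $g$ is coprime to $r_0^*$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $v$ be a denominator of the rational number $x-cL_b$. For a sufficiently large $h$ we may write
\begin{equation*}
x=\frac w{vb^{h!}}+\sum_{k=h+1}^{\infty}\frac{vc}{vb^{k!}}
\end{equation*}
with a positive integer $w$. By Proposition~\ref{p3}(i), this series satisfies the assumptions of Section~\ref{s2} with $m=3$. If $c\in P_b$, then $x$ is eventually greedy by Propositions~\ref{p2}(ii) and \ref{p3}(ii).

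Let $c\notin P_b$. By Propositions~\ref{p2}(i) and \ref{p3}(i), from some point on the differences $R_{n+1}(x)-R_n(x)$ fall into consecutive blocks of a common length $2$ or $3$, each consisting of the steps of one term $c/b^{k!}$. By Proposition~\ref{p3}(iii), the entries in a fixed position of these blocks are not unit fractions.
\end{proof}

\begin{corollary}\label{c1}
Let $d_k\in\set{1,\ldots,9}$ for all $k\ge1$. The number $\sum_{k=1}^{\infty}d_k10^{-k!}$ is eventually greedy if and only if $d_k=7$ for at most finitely many $k$.
\end{corollary}

\begin{proof}
Take $b=10$. The digits $1,2,4,5,8$ have property (a). The digits $3,6,9$ have property (b), with $e_0=2,2,8$ respectively. For $c=7$ we have $e_0=6$, so (b) fails, and (c) fails because $20\in E$ and $r(20)=0$. Now apply Propositions~\ref{p3} and \ref{p2}(ii).
\end{proof}

The next result is an arithmetic counterpart of the metric theorem in \cite{Kov}.

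\begin{corollary}\label{c2}
Let $b\ge2$ and $\varepsilon>0$. The fractional part of $cL_b$ is eventually greedy for only $O_{b,\varepsilon}(X^{1/2+\varepsilon})$ positive integers $c\le X$. Among these, only $O_{b,\varepsilon}(X^{\varepsilon})$ are coprime to $b$.
\end{corollary}

\begin{proof}
We count the elements $c\le X$ of $P_b$ with a given value of $g=c/c^*$. There are $X^{o(1)}$ integers $n\le X$ with $n^*=1$, and each positive integer up to $2X^2$ has $X^{o(1)}$ divisors.

Property (a) accounts for one value of $c$. In the other cases $e_0<c$, so that $\kappa\le g$, and $c$ is determined by $g$, $\kappa$ and $e_0$ through the equality $\kappa c=g(e_0+1)$. Fix $\kappa$. In case (b) there are $X^{o(1)}$ choices for $e_0$. In case (c) there are $X^{o(1)}$ choices for $r_0$, because $r_0<X$ and $r_0^*$ divides $\kappa^2$. Multiplying the congruence $cr_0\equiv-1\pmod{e_0^*}$ by $\kappa$, we see that $e_0^*$ divides $gr_0+\kappa$. This again leaves $X^{o(1)}$ choices for $e_0$.

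Thus there are at most $gX^{o(1)}$ values of $c$, uniformly in $g$. For $g=1$ this is the second assertion. There are also at most $X/g$ values of $c$, and the smaller of the two bounds does not exceed $X^{1/2+o(1)}$. Summing over the $X^{o(1)}$ values of $g$ gives the first assertion.
\end{proof}

\begin{remarks}\mbox{}
\begin{itemize}
\item[\rm (i)] Infinitely many elements of $P_b$ are coprime to $b$: each number $c=b^n+1$ with $n\ge1$ has property (b), with $e_0=b^n$.
\item[\rm (ii)] Membership of $P_b$ can be decided by a finite computation. The set $E$ contains a number with $r(e)=0$ if and only if $-1$ belongs to the multiplicative group generated modulo $c^*$ by the prime factors of $b$. In that case (c) fails. Otherwise the inequality in (c) has to be checked only for $e\le e_0r_0$.
\end{itemize}
\end{remarks}

\begin{example}
Let $b=2$. The numbers $1,2,4,8$ have property (a), and $3,5,6,9,10$ have property (b). For $c=7$ we have $e_0=6$ and $r_0=2$. No power of $2$ is congruent to $-1$ modulo $7$, so $e\,r(e)\ge13$ for all other $e\in E$, and (c) holds. For $c=11$ we have $e_0=10$ and $32\in E$, whence $11\notin P_2$. Thus $11L_2$ is the first multiple of the number considered in \cite{KT} whose fractional part is not eventually greedy.
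\end{example}

\section{Examples that are not Liouville numbers}\label{s4}

Condition \eqref{2} does not require the ratios $\log N_{k+1}/\log N_k$ to be unbounded. The two irrational numbers below have automatic decimal expansions, so by a theorem of Adamczewski and Cassaigne \cite{AC} they are not Liouville numbers.

\begin{proposition}\label{p4}
The number $\sum_{k=1}^{\infty}10^{-10^k}$ is eventually greedy, and the number $\sum_{k=1}^{\infty}7\cdot10^{-100^k}$ is not.
\end{proposition}

\begin{proof}
The first series satisfies \eqref{2} with $m=1$, and its terms are regular because they are unit fractions.

For the second series, put $N:=10^{100^k}$. Since
\begin{equation*}
\frac7N=\frac1{N/5}+\frac1{N/2},
\end{equation*}
we have $\ell(7/N)=2$, and \eqref{2} holds with $m=2$. From $100^k\equiv4\pmod6$ we get $N\equiv4\pmod7$. Hence $R_1(7/N)=1/a$ with $a=(N+3)/7$, and the second step of $7/N$ is $3/(Na)$. Neither $N$ nor $a$ is divisible by $3$, so no term of the series is regular. Both assertions now follow from Proposition~\ref{p2}(ii).
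\end{proof}

By Roth's theorem, the sum of every series considered in Section~\ref{s2} is transcendental. Our results therefore do not decide the question of Erd\H os and Graham on irrational algebraic numbers.

\end{document}
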